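\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tikz}

\newcommand{\opt}{\mathit{opt}}

\begin{document}

\title{Vertex Downgrading by Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the vertex downgrading problem, the cost of cutting an arc of a digraph depends on which of its ends have been downgraded, and a budget is spent on vertices so as to make the minimum source-sink cut as cheap as possible. Aissi, Chen and Ravi obtained a bicriteria $(4,4)$-approximation by rounding a linear program. We give a short proof of their theorem that uses neither linear programming nor probability. After each vertex is split into three, an ordinary cut represents the downgrading cost exactly and the cut cost within a factor of two. A binary search over minimum cuts then finds a solution whose cut costs at most $4$ times the optimum and which spends only twice the budget. With $k$ downgrading levels, the same proof gives a $(2k+2,2)$-approximation in place of their $(4k,4k)$-approximation.
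\end{abstract}

\section{Introduction}

In an interdiction problem, an attacker with a limited budget damages a network in order to spoil the optimum of some problem on it. The classical target is the maximum $st$-flow, or equivalently the minimum $st$-cut~\cite{Phillips,Wood}. Aissi, Chen and Ravi~\cite{ACR} introduced a version in which an attacked vertex stays in the network but its arcs become cheaper to cut. The purpose of this paper is to give a simple proof of their main theorem.

Let $G=(V,A)$ be a digraph with $n$ vertices, $m$ arcs, a source $s$ and a sink $t$. An \emph{$st$-cut} is a set $F\subseteq A$ that meets every directed path from $s$ to $t$. Each vertex $v\ne s,t$ can be \emph{downgraded} at cost $r(v)$. Each arc $e=uv$ has four costs, which satisfy
\[
c_{00}(e)\ge c_{10}(e)\ge c_{11}(e)\qquad\text{and}\qquad c_{00}(e)\ge c_{01}(e)\ge c_{11}(e).
\]
When a set $Y$ is downgraded, cutting $e$ costs $c^Y(e)=c_{ij}(e)$, where $i=1$ exactly when $u\in Y$ and $j=1$ exactly when $v\in Y$. (In~\cite{ACR}, the costs $c_{00},c_{10},c_{01},c_{11}$ are called $c_e,c_{eu},c_{ev},c_{euv}$.) We write $r(Y)$ and $c^Y(F)$ for the sums over $Y$ and $F$.

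\begin{problem}
\textbf{Network Vertex Downgrading Problem (NVDP).} A \emph{solution} is a pair $(Y,F)$, where $Y\subseteq V\setminus\{s,t\}$ and $F$ is an $st$-cut. Given a budget $b$, minimize $c^Y(F)$ over the solutions with $r(Y)\le b$.
\end{problem}

The same authors also allow $k\ge1$ levels of downgrading. Putting $v$ at level $i$ costs $r_i(v)$, where $0=r_0(v)\le\dots\le r_k(v)$. Cutting $e=uv$ with $u$ at level $i$ and $v$ at level $j$ costs $c_{ij}(e)$, which is nonincreasing in $i$ and in $j$.

\begin{problem}
\textbf{Network Vertex Leveling Downgrading Problem (NVLDP).} A \emph{solution} is a pair $(L,F)$, where $L:V\to\{0,\dots,k\}$ has $L(s)=L(t)=0$ and $F$ is an $st$-cut. Given a budget $b$, minimize $c^L(F)=\sum_{uv\in F}c_{L(u),L(v)}(uv)$ over the solutions with $r^L=\sum_v r_{L(v)}(v)\le b$.
\end{problem}

In both problems, $\opt$ denotes the optimal value. All costs and the budget are nonnegative rationals. After clearing denominators, we assume that they are integers.

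\subsection*{Related Works.}

\begin{definition}
An \textbf{$(\alpha,\beta)$-approximation} is an algorithm that returns a solution with cut cost at most $\alpha\cdot\opt$ and downgrading cost at most $\beta b$.
\end{definition}

Two criteria are used because approximating flow interdiction within the exact budget is already about as hard as approximating Densest $k$-Subgraph~\cite{CZ,CMVZ}.

The main theorem of Aissi, Chen and Ravi~\cite{ACR} is a polynomial time $(4,4)$-approximation for NVDP. Their proof replaces each arc by a path of four arcs and solves a linear program with a constraint for every pair of consecutive arcs of $G$. It classifies the arcs as aided or unaided according to the LP solution, and contracts part of each path accordingly. It then cuts at a random distance from $s$, bounds two expectations, applies Markov's inequality, and derandomizes by ball growing. For NVLDP they obtain a $(4k,4k)$-approximation, using in addition a sparsity argument for optimal LP solutions.

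The abstract of their later journal version~\cite{ACRj} announces a cut cost of at most $2\,\opt$ with downgrading cost at most $4b$ for NVDP, which is $(2,4)$ in the order used here. We have not seen the proof in that version, and our comparisons of proofs refer to~\cite{ACR}. We know of no earlier proof of the $(4,4)$ bound that avoids LP rounding.

The ingredients of our proof have all been used elsewhere. Merging the budget and the objective into one minimum cut problem is the idea behind the approximations for flow interdiction by Burch et al.~\cite{Burch} and Chuzhoy et al.~\cite{CMVZ}. We follow the latter in scaling by a guess of the optimum. That argument is reproduced in~\cite{ACR} for vertex deletion, but is not applied there to downgrading. Encoding a label by the place where a path is cut, and pairwise costs by arcs between paths, is the construction of Ishikawa~\cite{Ishikawa} and of Schlesinger and Flach~\cite{SF}. Altering pairwise costs so that a cut can represent them is also familiar in computer vision~\cite{RKKB}. Finally, Angel et al.~\cite{ABCK} and Cabello et al.~\cite{CJLM} use minimum cuts to solve related problems, in which an edge disappears once its ends receive enough power.

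\subsection*{Our Contributions.}

\begin{enumerate}
\item We prove the main theorem of~\cite{ACR}, with $(4,4)$ improved to $(4,2)$. The key observation is that the four costs of any arc can be represented by a cut, provided one of them may be overestimated by a factor of two. The only outside fact we use is that a minimum $st$-cut can be computed in polynomial time. (Section~\ref{sec:nvdp})

\item The same proof gives a $(2k+2,2)$-approximation for NVLDP, which implies the $(4k,4k)$-approximation of~\cite{ACR}. (Appendix~\ref{app:levels})

\item As a separate supplement, not needed for the results above, we give a short variant of the LP rounding of~\cite{ACR}. It recovers the $(2,4)$ bound of~\cite{ACRj}, which our minimum cut argument does not reach. It also gives a $(4,4)$-approximation for NVLDP for every $k$. (Appendix~\ref{app:lp})
\end{enumerate}

\section{Network Vertex Downgrading Problem (NVDP)}
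\label{sec:nvdp}

This section contains the complete proof of the main theorem.

\begin{theorem}\label{thm:main}
NVDP has a deterministic polynomial time $(4,2)$-approximation, and hence a $(4,4)$-approximation.
\end{theorem}

\paragraph{Constructing Auxiliary Graph $H$.}
Replace each vertex $v\ne s,t$ by a path $v^-\to v\to v^+$. Its two arcs are the \emph{vertex arcs} of $v$, and each has weight $r(v)$. The terminals are not split: for $v\in\{s,t\}$ we let $v^-=v=v^+$. Replace each arc $e=uv$ by four \emph{copies} with the following nonnegative weights, where $c_{ij}=c_{ij}(e)$. Parallel copies are kept distinct. See Figure~\ref{fig:H}.
\[
\begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
u\to v: & w_{11}=c_{11}, & u^+\to v: & w_{01}=c_{01}-c_{11},\\[3pt]
u\to v^-: & w_{10}=c_{10}-c_{11}, & u^+\to v^-: & w_{00}=c_{00}-\max\{c_{10},c_{01}\}.
\end{array}
\]

\begin{figure}[h]
\centering
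\begin{tikzpicture}[>=stealth,nd/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
\node[nd] (um) at (0,2) {$u^-$};
\node[nd] (u) at (2.5,2) {$u$};
\node[nd] (up) at (6.5,2) {$u^+$};
\node[nd] (vm) at (2.5,0) {$v^-$};
\node[nd] (v) at (6.5,0) {$v$};
\node[nd] (vp) at (9,0) {$v^+$};
\draw[->,very thick] (um) -- node[above] {$r(u)$} (u);
\draw[->,very thick] (u) -- node[above] {$r(u)$} (up);
\draw[->,very thick] (vm) -- node[below] {$r(v)$} (v);
\draw[->,very thick] (v) -- node[below] {$r(v)$} (vp);
\draw[->] (u) -- node[left] {$w_{10}$} (vm);
\draw[->] (up) -- node[right] {$w_{01}$} (v);
\draw[->] (u) -- node[pos=0.25,fill=white,inner sep=1pt] {$w_{11}$} (v);
\draw[->] (up) -- node[pos=0.25,fill=white,inner sep=1pt] {$w_{00}$} (vm);
\end{tikzpicture}
\caption{The vertex arcs of $u$ and $v$ (thick) and the four copies of $uv$.}
\label{fig:H}
\end{figure}

Downgrading a vertex $y$ will correspond to placing $y^-$ on the source side and $y^+$ on the sink side. This costs $r(y)$, and it keeps every copy that touches $y^-$ or $y^+$ out of the cut. Accordingly, given $Y\subseteq V\setminus\{s,t\}$, call a copy \emph{live} if it touches no node $y^-$ or $y^+$ with $y\in Y$. The live copies of $e=uv$ have the following total weight.

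\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c||l|}
\hline
$u,v\in Y$ & $w_{11}=c_{11}$\\ \hline
$u\in Y,\ v\notin Y$ & $w_{11}+w_{10}=c_{10}$\\ \hline
$u\notin Y,\ v\in Y$ & $w_{11}+w_{01}=c_{01}$\\ \hline
$u,v\notin Y$ & $w_{11}+w_{10}+w_{01}+w_{00}=c_{00}+\min\{c_{10},c_{01}\}-c_{11}$\\ \hline
\end{tabular}
\end{center}
Since $0\le\min\{c_{10},c_{01}\}-c_{11}\le c_{00}$, in every case
\begin{equation}\label{eq:live}
c^Y(e)\ \le\ \text{total weight of the live copies of } e\ \le\ 2c^Y(e).
\end{equation}

\paragraph{Validity of $H$.}
A \emph{shore} is a set $Z$ of nodes of $H$ with $s\in Z$ and $t\notin Z$. An arc \emph{leaves} $Z$ if its tail is in $Z$ and its head is not. Let $R(Z)$ be the total weight of the vertex arcs leaving $Z$, and let $C(Z)$ be the total weight of the copies leaving $Z$.

\begin{lemma}\label{lem:decode}
Given a shore $Z$, let $Y$ be the set of vertices that have a vertex arc leaving $Z$, and let $F=\{uv\in A: u\in Z,\ v\notin Z\}$. Then $(Y,F)$ is a solution with $r(Y)\le R(Z)$ and $c^Y(F)\le C(Z)$.
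\end{lemma}

\begin{proof}
By construction, $F$ is an $st$-cut and $r(Y)\le R(Z)$. Let $uv\in F$. If $u\notin Y$, then $u^+\in Z$, since otherwise $u\to u^+$ would leave $Z$. Likewise, if $v\notin Y$, then $v^-\notin Z$. So every live copy of $uv$ leaves $Z$, and~\eqref{eq:live} gives $c^Y(F)\le C(Z)$. \qed
\end{proof}

\begin{lemma}\label{lem:encode}
For every solution $(Y,F)$ there is a shore $Z$ with $R(Z)=r(Y)$ and $C(Z)\le 2c^Y(F)$.
\end{lemma}

\begin{proof}
Put $v\in V$ in $Z$ exactly when it is reachable from $s$ in $G\setminus F$. For $v\notin Y$, put $v^-$ and $v^+$ on the same side as $v$. For $v\in Y$, put $v^-$ inside $Z$ and $v^+$ outside. Then exactly one vertex arc of each $v\in Y$ leaves $Z$, and no other vertex arc does. Thus $R(Z)=r(Y)$.

A copy that is not live has its tail outside $Z$ or its head inside $Z$, so it does not leave $Z$. A live copy of $uv$ has its tail on the side of $u$ and its head on the side of $v$. It therefore leaves $Z$ only if $u\in Z$ and $v\notin Z$, which forces $uv\in F$. Now~\eqref{eq:live} gives $C(Z)\le 2c^Y(F)$. \qed
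\end{proof}

\paragraph{Bicriteria Approximation for NVDP.}
For an integer guess $g\ge0$ of the optimum, define
\[
\Phi_g(Z)=\frac{R(Z)}{2b+1}+\frac{C(Z)}{4g+1}.
\]
Minimizing $\Phi_g$ over all shores is an ordinary minimum $st$-cut problem in $H$, with the weights of the vertex arcs divided by $2b+1$ and those of the copies by $4g+1$.

\begin{algorithm}[h]
\caption{Minimum Cut Algorithm for NVDP}\label{alg:cut}
\begin{algorithmic}[1]
\STATE construct $H$,
\STATE by binary search, find the least integer $g\ge0$ with $\min_Z\Phi_g(Z)<1$, and a shore $Z$ attaining this minimum,
\STATE output the solution $(Y,F)$ obtained from $Z$ in Lemma~\ref{lem:decode}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:main}]
Applying Lemma~\ref{lem:encode} to an optimal solution gives a shore $Z^*$ with
\[
\Phi_{\opt}(Z^*)\le\frac{b}{2b+1}+\frac{2\,\opt}{4\,\opt+1}<\frac12+\frac12=1.
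\]
So the integer $g$ in Algorithm~\ref{alg:cut} exists, and $g\le\opt$. The shore $Z$ found there has $\Phi_g(Z)<1$, whence $R(Z)<2b+1$ and $C(Z)<4g+1$. These quantities are integers, so Lemma~\ref{lem:decode} gives
\[
r(Y)\le 2b\qquad\text{and}\qquad c^Y(F)\le 4g\le 4\,\opt.
\]
Finally, $\Phi_g$ is nonincreasing in $g$, and $\opt\le U:=\sum_{e\in A}c_{00}(e)$. The search thus takes $O(\log(U+2))$ minimum cut computations, in a graph with at most $3n$ nodes and $2n+4m$ arcs. \qed
\end{proof}

\begin{remark}
Other denominators in $\Phi_g$ give other guarantees by the same proof. With $\lfloor\beta b\rfloor+1$ and $\lfloor\alpha g\rfloor+1$, we get an $(\alpha,\beta)$-approximation for all positive rationals with $2/\alpha+1/\beta\le1$, for example $(3,3)$. With $b+1$ and $1$, the minimum is less than $1$ exactly when $\opt=0$. So one minimum cut in $H$ detects a zero optimum, which reproves Theorem~1 of~\cite{ACR}.
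\end{remark}

\newpage
\appendix

\section{NVDP with $k$ Levels (NVLDP)}
\label{app:levels}

The proof of Section~\ref{sec:nvdp} extends to $k$ levels by making the vertex paths longer.

\begin{theorem}\label{thm:levels}
NVLDP has a deterministic polynomial time $(2k+2,2)$-approximation, and hence a $(4k,4k)$-approximation.
\end{theorem}

\paragraph{Constructing $H$.}
Replace each vertex $v$ by a path
\[
v^-_0\to v^-_1\to\dots\to v^-_k=v=v^+_k\to\dots\to v^+_1\to v^+_0 .
\]
For $1\le i\le k$, the vertex arcs $v^-_{i-1}\to v^-_i$ and $v^+_i\to v^+_{i-1}$ have \emph{level} $i$ and weight $r_i(v)$. The paths of $s$ and $t$ are contracted to single nodes. (To allow the terminals to be downgraded too, leave their paths uncontracted. The proof is unchanged.) Replace each arc $e=uv$ by copies $u^+_i\to v^-_j$, for $0\le i,j\le k$, of weight
\[
w_{ij}=c_{ij}-\max\{c_{i+1,j},\,c_{i,j+1}\}\ \ge\ 0,
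\]
where $c_{ij}=c_{ij}(e)$ is taken to be $0$ if an index exceeds $k$. Shores, $R$ and $C$ are defined as before. Given $L$, the copy $u^+_i\to v^-_j$ is \emph{live} if $i\ge L(u)$ and $j\ge L(v)$. The next lemma replaces~\eqref{eq:live}.

\begin{lemma}\label{lem:sum}
Let $W_{ij}=\sum_{p=i}^k\sum_{q=j}^k w_{pq}$. Then $c_{ij}\le W_{ij}\le(k+1)c_{ij}$.
\end{lemma}

\begin{proof}
Both $W_{ij}$ and $c_{ij}$ vanish if an index exceeds $k$. Otherwise, by downward induction on $i+j$,
\[
W_{ij}\ge w_{ij}+\max\{W_{i+1,j},W_{i,j+1}\}\ge w_{ij}+\max\{c_{i+1,j},c_{i,j+1}\}=c_{ij}.
\]
For the upper bound, $w_{pq}\le c_{pq}-c_{p,q+1}$ gives $\sum_{q=j}^k w_{pq}\le c_{pj}\le c_{ij}$ for each of the at most $k+1$ values of $p\ge i$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:levels}]
Given a shore $Z$, let $F=\{uv\in A:u\in Z,\ v\notin Z\}$. Let $L(v)$ be the highest level of a vertex arc of $v$ leaving $Z$, or $0$ if there is none. Then $r^L\le R(Z)$. For $uv\in F$, walking forward from $u$ shows that $u^+_i\in Z$ for all $i\ge L(u)$, and walking backward from $v$ shows that $v^-_j\notin Z$ for all $j\ge L(v)$. So every live copy of $uv$ leaves $Z$, and $c^L(F)\le C(Z)$ by Lemma~\ref{lem:sum}.

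Conversely, given a solution $(L,F)$, put $v$ in $Z$ exactly when it is reachable from $s$ in $G\setminus F$. For $i\ge L(v)$, put $v^-_i$ and $v^+_i$ on the side of $v$. For $i<L(v)$, put $v^-_i$ inside $Z$ and $v^+_i$ outside. If $L(v)=0$, no vertex arc of $v$ leaves $Z$. Otherwise exactly one does, and it has level $L(v)$. Thus $R(Z)=r^L$. As in Lemma~\ref{lem:encode}, a copy of $uv$ leaves $Z$ only if it is live and $uv\in F$. So $C(Z)\le(k+1)c^L(F)$ by Lemma~\ref{lem:sum}.

Now run Algorithm~\ref{alg:cut} with $(2k+2)g+1$ in place of $4g+1$. An optimal solution again gives a shore with $\Phi_{\opt}<\frac12+\frac12$, so $g\le\opt$. The output satisfies $r^L\le2b$ and $c^L(F)\le(2k+2)g\le(2k+2)\opt$. \qed
\end{proof}

\section{Further Guarantees by LP Rounding}
\label{app:lp}

This appendix is independent of the rest of the paper. It follows the plan of~\cite{ACR}: solve a distance LP, cut at a random threshold, and apply Markov's inequality. The difference is that no arcs are subdivided or contracted. The level of a vertex is read off from its distance to the threshold.

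\begin{theorem}\label{thm:lp}
In deterministic polynomial time, NVLDP has a $(4,4)$-approximation for every $k$, and NVDP has a $(2,4)$-approximation and an $(\frac83,\frac83)$-approximation.
\end{theorem}

\paragraph{LP Model.}
We use potentials $d_v$, variables $x_{ij}(e)\ge0$ for $0\le i,j\le k$, and variables $y^+_i(v),y^-_i(v)\ge0$ for $1\le i\le k$. We fix $d_s=0$, $d_t=1$, and all $y$-variables of $s$ and $t$ to $0$.
\begin{align*}
\min\quad &\textstyle\sum_{e,i,j}c_{ij}(e)\,x_{ij}(e)\\
\text{s.t.}\quad &\textstyle\sum_{v,i}r_i(v)\bigl(y^+_i(v)+y^-_i(v)\bigr)\le b\\
&\textstyle d_v-d_u\le\sum_{i,j}x_{ij}(uv) &&\forall\, uv\in A\\
&\textstyle\sum_j x_{ij}(uv)\le y^+_i(u),\quad \sum_j x_{ji}(uv)\le y^-_i(v) &&\forall\, uv\in A,\ 1\le i\le k
\end{align*}
The LP value is at most $\opt$. To see this, take an optimal $(L,F)$ and let $S$ be the set reachable from $s$ in $G\setminus F$. Set $d=0$ on $S$ and $d=1$ elsewhere, and set $x_{L(u),L(v)}(uv)=1$ for each arc $uv$ leaving $S$. For each $v$ with $L(v)\ge1$, set $y^+_{L(v)}(v)=1$ if $v\in S$, and $y^-_{L(v)}(v)=1$ otherwise. Set all other variables to $0$.

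\paragraph{Rounding.}
Fix an optimal LP solution and write $\rho^\pm_i(v)=\sum_{p>i}y^\pm_p(v)$. Fix $\gamma\in\{1,2\}$ and choose $\theta$ uniformly from $(0,1)$. Let $F$ be the set of arcs leaving $S=\{v:d_v<\theta\}$. Let $L(v)$ be the least $i\ge0$ with $\gamma\rho^\pm_i(v)\le|\theta-d_v|$, where the sign is $+$ if $v\in S$ and $-$ otherwise.

\begin{proof}[of Theorem~\ref{thm:lp}]
For $i\ge1$, the event $L(v)=i$ confines $\theta$ to two intervals, of lengths $\gamma y^+_i(v)$ and $\gamma y^-_i(v)$. Hence $\mathbb E[r^L]\le\gamma b$.

Next, fix $\tau\ge0$ and an arc $e=uv$ with $D=d_v-d_u>0$; other arcs are never in $F$. Let $P=\{(i,j):c_{ij}(e)>\tau\}$, a set closed under decreasing either coordinate, and let $X=\sum_{(i,j)\in P}x_{ij}(e)$. Let $\pi_\gamma$ be the probability that $e\in F$ and $(L(u),L(v))\in P$.

Consider $(i,j)\in P$. Every pair $(p,q)\notin P$ has $p>i$ or $q>j$, so the constraints give $D\le X+\rho^+_i(u)+\rho^-_j(v)$. If $e\in F$, $L(u)\le i$ and $L(v)\le j$, then $d_u+\gamma\rho^+_i(u)\le\theta\le d_v-\gamma\rho^-_j(v)$. Therefore
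\begin{equation}\label{eq:corner}
\Pr[e\in F,\ L(u)\le i,\ L(v)\le j]\le\max\{0,\ D-\gamma(D-X)\}.
\end{equation}
Also, $\pi_\gamma\le\Pr[e\in F]\le D$. We use these two bounds as follows.
\begin{itemize}
\item For general $k$, take $\gamma=2$ and let $K=2$. If $D\ge2X$, then $\pi_2=0$ by~\eqref{eq:corner}. Otherwise $\pi_2\le D<2X$. In both cases $\pi_2\le KX$.
\item For $k=1$, take $\gamma=1$ with probability $\frac23$ and $\gamma=2$ otherwise, independently of $\theta$, and let $K=\frac43$. The set $P\subseteq\{0,1\}^2$ has at most two maximal elements. Summing~\eqref{eq:corner} over them gives $\pi_1\le2X$ and $\pi_2\le2\max\{0,2X-D\}$. Hence
\[
\tfrac23\pi_1+\tfrac13\pi_2\le\tfrac23\min\{D,2X\}+\tfrac23\max\{0,2X-D\}=KX.
\]
\end{itemize}
In each case $\mathbb E[\gamma]=K$, so $\mathbb E[r^L]\le Kb$. Integrating over $\tau$ and summing over $e$ shows that $\mathbb E[c^L(F)]$ is at most $K$ times the LP value, and so at most $K\cdot\opt$.

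By Markov's inequality, $\Pr[c^L(F)>\alpha\cdot\opt]<K/\alpha$ and $\Pr[r^L>\beta b]<K/\beta$. Each pair $(\alpha,\beta)$ in the theorem has $K/\alpha+K/\beta=1$, so both guarantees hold together with positive probability. For each $\gamma$, the outcome changes only at the $O(nk)$ points $\theta=d_v\pm\gamma\rho^\pm_i(v)$, $0\le i\le k$. We try one $\theta$ in each open interval into which these points divide $(0,1)$. Among the outcomes with $r^L\le\beta b$, we return one of least cut cost. \qed
\end{proof}

\end{document}
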